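# Weak monotonicity: Implementation without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** On which type spaces is every weakly monotone deterministic allocation rule implementable? We answer this question for *ordinal* type spaces, those that restrict only how an agent ranks outcomes. If rankings are strict, then weak monotonicity always suffices, whichever rankings are allowed and however many outcomes there are. If there are ties, then it suffices for finite-range rules iff the rankings contain no *loophole*, a pattern that can be detected in polynomial time. For type spaces invariant merely under positive affine transformations, the question is coNP-hard. We apply these theorems to location problems and to auctions with multi-minded bidders.

## 1 Introduction

A basic question in mechanism design is whether a given allocation rule can be made truthful by payments. The general answer, cyclical monotonicity (Rochet, 1987), involves arbitrarily many types at once. It is far easier to check *weak monotonicity*, which involves only two.

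For rules with finite range, weak monotonicity is enough if the type space is convex (Saks and Yu, 2005). When rules may be randomised, convexity is essentially necessary as well (Ashlagi, Braverman, Hassidim and Monderer, 2010). For deterministic rules it is not necessary, and the problem of identifying the type spaces on which weak monotonicity suffices has remained open. The known results are sufficient conditions, which cover single-peaked valuations and gross substitutes, among others.

This paper solves the problem for all type spaces defined by restrictions on rankings. It also shows that the problem for general type spaces has no efficiently checkable solution unless P = NP.

### 1.1 Overview of the theory

There is a non-empty set $A$ of outcomes, not necessarily finite. A *type* is a function $t:A\to\mathbb R$, a *domain* is a non-empty set $T$ of types, and a *rule* is a map $f:T\to A$. The rule is *implementable* iff there are payments $\pi:T\to\mathbb R$ such that
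$$t(f(t))-\pi(t)\ \ge\ t(f(s))-\pi(s)\qquad\text{for all } s,t\in T.$$
We consider a single agent. With several agents and private values, dominant-strategy implementability is this property imposed on each agent, for each fixed report of the others.

**Definition 1.** A rule $f$ is *$k$-cycle monotone* iff
$$\sum_{i=1}^k\big[t_i(f(t_i))-t_i(f(t_{i+1}))\big]\ge0$$
for all (not necessarily distinct) $t_1,\dots,t_k\in T$, where $t_{k+1}:=t_1$. It is *weakly monotone* iff it is 2-cycle monotone, that is,
$$t(f(t))-t(f(s))\ \ge\ s(f(t))-s(f(s))\qquad\text{for all } s,t\in T.$$

Summing incentive constraints shows that an implementable rule is $k$-cycle monotone for every $k$. Repeating a type shows that a 3-cycle monotone rule is weakly monotone. We call $T$ a *monotonicity domain* iff every weakly monotone rule on $T$ with finite range is implementable.

**Definition 2.** A domain $T$ is *ordinal* iff for every $t\in T$ and every continuous, strictly increasing $\varphi:\mathbb R\to\mathbb R$, the type $\varphi\circ t$ belongs to $T$ up to an additive constant.

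When $A$ is finite, an ordinal domain is obtained by choosing an arbitrary set of rankings and admitting all of their utility representations. The additive constant accommodates normalisations, such as non-negativity or a zero value for the empty bundle. Ordinal domains need not be convex, or even connected.

Section 2 contains four theorems.

- The **representation theorem** (§2.1) shows that on an ordinal domain, every weakly monotone rule is a posted-price rule up to indifference.
- The **sufficiency theorem** (§2.2) deduces that weak monotonicity characterises implementability on *every* ordinal domain without ties, and that 3-cycle monotonicity does so on every ordinal domain. The range may be infinite.
- The **characterisation theorem** (§2.3) shows that an ordinal domain is a monotonicity domain iff it is *loophole-free*.
- The **hardness theorem** (§2.4) shows that recognising monotonicity domains is coNP-hard once invariance is required only under positive affine transformations.

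For rules of infinite range on domains with ties, we give a sufficient condition for weak monotonicity to be enough (§3), but not a necessary one.

### 1.2 Overview of the applications

**Application to location problems (§3).** Weak monotonicity characterises implementability for strict preferences that are single-dipped, single-crossing, Euclidean or separable. It does so for preferences that are single-peaked on an arbitrary network, with or without ties. It also does so for continuous single-peaked valuations on an interval, with no restriction on the range of the rule.

**Application to auctions (§4).** A bidder is $k$-minded iff her valuation is described by at most $k$ mutually exclusive bids, whose bundles and amounts are private. Weak monotonicity is known to be insufficient when $k=1$. We show that it is sufficient for every $k\ge2$. We also determine exactly which dichotomous ordinal domains are monotonicity domains.

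### 1.3 Related literature

The sufficiency of weak monotonicity was established for the unrestricted domain by Roberts (1979), for order-based and rich domains by Lavi, Mu'alem and Nisan (2003) and Bikhchandani et al. (2006), and for all convex domains by Saks and Yu (2005). Archer and Kleinberg (2014), Berger, Müller and Naeemi (2017) and Kartik and Kleiner (2024) extend the last result while retaining a convex set of types or parameters.

Two papers are closest to this one. Mishra, Pramanik and Roy (2014) prove that weak monotonicity suffices on single-peaked ordinal domains. Our sufficiency theorem shows that single-peakedness can be dropped altogether. Mishra and Roy (2013) prove that 3-cycle monotonicity characterises implementability on rich dichotomous domains, where weak monotonicity does not suffice (see also Babaioff, Lavi and Pavlov, 2005). We show that three is the right bound on all ordinal domains, and determine when it can be lowered to two.

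Other sufficient conditions for non-convex domains are given by Mu'alem and Schapira (2008), Carbajal and Müller (2015) and Kushnir and Lokutsievskiy (2021). The last paper uses topological conditions to treat gross substitutes, a domain that is not ordinal and so is not covered here. Kumar and Roy (2021) study a different question on ordinal domains, namely when local incentive constraints imply global ones.

Our proofs use none of these results, but they borrow three familiar ideas. The formula that recovers prices from indirect utilities is the usual conjugacy formula. The tie-breaking perturbations in §3 are of the kind used by Lavi, Mu'alem and Nisan (2003) and Carbajal and Müller (2015). Finally, our reduction builds on the analysis of sums of pairwise price differences around triples of outcomes, which appears in the work on convex domains and in Kushnir and Lokutsievskiy (2021).

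## 2 Theory

We first construct prices for an arbitrary weakly monotone rule, and then ask when these prices implement it.

### 2.1 Representation of weakly monotone rules

Fix an ordinal domain $T$ and a weakly monotone rule $f$. In studying $f$, we may assume that $T$ is closed under adding constants. For if we adjoin all translates of types, and give each new type the outcome of an old type of which it is a translate, then the range, the set of rankings and the validity of the cycle inequalities are unchanged. Thus $\varphi\circ t\in T$ whenever $t\in T$ and $\varphi$ is continuous and strictly increasing.

Call two types *equivalent* iff they rank outcomes identically. Let
$$E(t):=\{w\in T:\ w\text{ is equivalent to }t\text{ and }t(f(w))=t(f(t))\}.$$
Note that $t\in E(t)$. Define
$$q(t):=\inf_{w\in E(t)}\Big[w(f(w))-\inf_A w\Big],\qquad V(t):=t(f(t))-q(t).$$
The number $q(t)$ generalises the critical bid in a single-item auction. It is the least intensity that the agent must claim, while reporting her ranking truthfully, to obtain an outcome exactly as good as $f(t)$. If she pays $q(t)$, then her utility is $V(t)$.

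**Lemma 1.** For every type $s$, $q(s)$ is finite. Moreover, for every $\varepsilon>0$ there is a type $u$ such that
$$u(x)-u(f(u))\ \ge\ s(x)-V(s)-\varepsilon\qquad\text{for every }x\in A.$$

The proof is in appendix A. The type $u$ is approximately $\max\{s,V(s)\}$, as if $s$ had been given an outside option worth $V(s)$. Such a type must receive an outcome worth little more than the outside option, since otherwise $q(s)$ would not be the least successful intensity.

Type $s$ would switch to outcome $x$ at any price below $s(x)-V(s)$. Our prices are the least upper bound of these willingness-to-pay schedules:
$$p(x):=\sup_{s\in T}\,[s(x)-V(s)]\ \in\ \mathbb R\cup\{+\infty\}.$$

**Representation theorem.** Let $T$ be ordinal and $f$ weakly monotone. Then for every type $t$,

1. $t(x)-p(x)\le V(t)$ for every $x\in A$, and
2. $\inf_{w\in E(t)}p(f(w))=q(t)$.

So at prices $p$, type $t$ can come arbitrarily close to her best possible utility by buying an outcome that she considers exactly as good as $f(t)$.

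*Proof.* Part 1 follows from the definition of $p$. Taking $x=f(w)$ in part 1 gives $p(f(w))\ge q(t)$ for every $w\in E(t)$.

For the opposite inequality, fix types $w,s$ and $\varepsilon>0$, and let $u$ be given by Lemma 1. Weak monotonicity applied to $w$ and $u$ gives
$$w(f(w))-\inf_A w\ \ge\ w(f(w))-w(f(u))\ \ge\ u(f(w))-u(f(u))\ \ge\ s(f(w))-V(s)-\varepsilon .$$
As $s$ and $\varepsilon$ are arbitrary, $p(f(w))\le w(f(w))-\inf_A w$. Now take the infimum over $w\in E(t)$. ∎

The qualification about indifference cannot be removed.

**Example 1.** The agent may receive 0, 1 or 2 units of a good. She needs either one unit or two, so her type is $(0,v,v)$ or $(0,0,v)$ for some $v>0$. Let
$$f(0,v,v)=\begin{cases}1&\text{if }v<1\\2&\text{if }v\ge1,\end{cases}\qquad f(0,0,v)=\begin{cases}0&\text{if }v\le1\\2&\text{if }v>1.\end{cases}$$
This rule is weakly monotone, and $p=(0,0,1)$. At these prices, type $(0,1,1)$ would buy one unit, but the rule gives her two. The rule is not implementable: she will pay nothing extra for the second unit, so type $(0,0,\tfrac12)$ would gain by imitating her.

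### 2.2 Sufficiency of short cycles

**Observation 1.** If $p(f(t))\le q(t)$ for every type $t$, then the payments $q$ implement $f$.

Indeed, we then have $t(f(s))-q(s)\le t(f(s))-p(f(s))\le V(t)$ for all $s,t\in T$.

Call a domain *strict* iff each of its types is injective, so that there are no ties.

**Sufficiency theorem.** Let $T$ be an ordinal domain over an arbitrary set of outcomes, and let $f$ be any rule.

1. If $T$ is strict, then $f$ is implementable iff it is weakly monotone.
2. In general, $f$ is implementable iff it is 3-cycle monotone.
3. Any payments that implement $f$ equal $q$ plus a constant.

*Proof.* The 'only if' parts were noted in §1.1.

For part 1, let $T$ be strict and $f$ weakly monotone. Every $w\in E(t)$ has $f(w)=f(t)$. Thus $p(f(t))=q(t)$ by the representation theorem, and Observation 1 applies.

For part 2, let $f$ be 3-cycle monotone. Fix types $t$ and $s$, a type $w\in E(t)$ and $\varepsilon>0$. Let $u$ be given by Lemma 1 for $s$ and $\varepsilon$, and write $a=f(t)$, $b=f(w)$ and $y=f(u)$. Since $t(a)=t(b)$,
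$$\begin{aligned}0&\le[t(a)-t(b)]+[w(b)-w(y)]+[u(y)-u(a)]\\&\le\Big[w(b)-\inf_A w\Big]-[s(a)-V(s)-\varepsilon].\end{aligned}$$
As $w$, $s$ and $\varepsilon$ are arbitrary, $p(a)\le q(t)$. Again Observation 1 applies.

For part 3, let $\pi$ implement $f$, and write $\pi_0:=\inf_T\pi$. The incentive constraints of any type $w$ give $w(f(w))-\inf_A w\ge\pi(w)-\pi_0$. If $w\in E(t)$, then both $w$ and $t$ are indifferent between $f(w)$ and $f(t)$, so $\pi(w)=\pi(t)$. Hence $q(t)\ge\pi(t)-\pi_0$, and in particular $\pi_0$ is finite. Conversely, Lemma 1 with $s=t$ and $x=f(t)$, together with the incentive constraint of $u$, gives
$$q(t)-\varepsilon\ \le\ u(f(t))-u(f(u))\ \le\ \pi(t)-\pi(u)\ \le\ \pi(t)-\pi_0 .$$
Thus $\pi=q+\pi_0$. ∎

### 2.3 Characterisation of ordinal monotonicity domains

By the sufficiency theorem, only ties can make weak monotonicity insufficient. We now identify the harmful ties.

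#### 2.3.1 Loopholes

In Example 1, one type is indifferent between two units and one, and another type strictly prefers two. What is missing is a type with the ranking $2\succ1\succ0$. At the prices $p$, some such type would buy one unit, and giving two units to the indifferent type would then violate weak monotonicity. The general pattern is as follows.

**Definition 3.** A *loophole* in $T$ is a triple $(a,I,L)$, where $a\in A$ and $I,L$ are disjoint non-empty finite subsets of $A\setminus\{a\}$, such that

- (i) some $t\in T$ has $t(a)=t(b)>t(y)$ for all $b\in I$ and $y\in L$,
- (ii) some $s\in T$ has $s(a)>\max_{I\cup L}s$, and
- (iii) no $r\in T$ has $r(a)>\max_I r>\max_L r$.

The domain is *loophole-free* iff it has no loophole.

**Example 1 (continued).** The triple $(2,\{1\},\{0\})$ is a loophole.

**Lemma 2 (necessity of loophole-freeness).** If an ordinal domain has a loophole $(a,I,L)$, then some weakly monotone rule with values in $\{a\}\cup I\cup L$ is not implementable.

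*Proof.* Since the domain is ordinal, types may be rescaled, up to constants that play no role below. Choose $t$ as in (i) with $t(a)-t(y)\ge1$ for every $y\in L$.

Consider the menu that offers $a$ at price 1 and each member of $I\cup L$ at price 0. Break ties by a fixed order that lists $L$ first, then $I$, then $a$. Let $f(r)$ be the choice of $r$ from this menu for every $r\ne t$, and let $f(t):=a$. If $f(r)\in I$, then $\max_I r>\max_L r$. Hence by (iii),
$$f(r)\in I\quad\text{implies}\quad r(a)\le r(f(r)).\tag{1}$$

Weak monotonicity holds between any two types other than $t$, as both choose optimally from the same menu. Now compare $t$ with $r\ne t$. There is nothing to check if $f(r)=a$. If $f(r)=y\in L$, then $r(a)-r(y)\le1\le t(a)-t(y)$. If $f(r)=b\in I$, then $r(a)-r(b)\le0=t(a)-t(b)$ by (1). So $f$ is weakly monotone.

Let $w$ be a rescaling of $t$ with $w(a)-w(y)\le\frac13$ for every $y\in L$. Then $b:=f(w)$ lies in $I$. Let $u$ be a rescaling of the type in (ii) with $u(a)-\max_{I\cup L}u=\frac23$. Then $y:=f(u)$ maximises $u$ on $I\cup L$, and it lies in $L$ by (1). Therefore
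$$[t(a)-t(b)]+[w(b)-w(y)]+[u(y)-u(a)]\ \le\ 0+\tfrac13-\tfrac23\ <\ 0,$$
so $f$ is not implementable. ∎

#### 2.3.2 The characterisation theorem

Loopholes are the only obstruction.

**Characterisation theorem.** For an ordinal domain $T$, the following are equivalent:

1. $T$ is a monotonicity domain.
2. $T$ is loophole-free.

Lemma 2 shows that 1 implies 2. The converse is proved in appendix B. There we start from a type $t$ whose outcome $a$ has a price $p(a)$ exceeding $q(t)$. The outcomes in the range of $f$ that cost at most $q(t)$ divide into a set $I$ that $t$ considers as good as $a$ and a set $L$ that she considers worse. The representation theorem then forces $(a,I,L)$ to be a loophole. In particular, the loophole lies within the range of the offending rule.

No bound on the size of loopholes is possible.

**Example 2.** Let $A=\{a,b,y_1,\dots,y_n\}$. Admit the ranking $a\sim b\succ y_1\succ\dots\succ y_n$. For each $i$, admit also one strict ranking that begins $a\succ y_i\succ b$. By (i) and (ii), any loophole has the form $(a,\{b\},L)$, and such a triple satisfies (iii) iff $L=\{y_1,\dots,y_n\}$. So this is not a monotonicity domain, although every weakly monotone rule that omits an outcome is implementable.

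Loopholes are nevertheless easy to find.

**Proposition 1.** Given a finite set $A$ and a list of rankings, one can decide in polynomial time whether the associated ordinal domain is a monotonicity domain.

The algorithm is in appendix C. Appendix E shows that for finite $A$, the sufficiency and characterisation theorems also hold when valuations are bounded.

### 2.4 Hardness of the general problem

Call a domain *cardinal* iff it is closed under $t\mapsto\alpha t+\beta$ for all $\alpha>0$ and $\beta\in\mathbb R$. One might hope for a criterion like loophole-freeness for such domains. Unless P = NP, there is none that can be checked in polynomial time.

**Hardness theorem.** The following problem is coNP-hard. Given a finite set $A$ and a list of polyhedral cones in $\mathbb R^A$, each described by linear inequalities with integer coefficients and closed under adding constants, decide whether their union is a monotonicity domain.

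The proof, in appendix D, is a reduction from 3SAT in which the range of a weakly monotone, non-implementable rule encodes a satisfying assignment. Every domain in the theorem is cardinal, closed and star-shaped.

## 3 Application to location problems

In this section, outcomes are locations or public projects. Most standard restrictions on preferences over such outcomes concern rankings only. When the rankings are strict, the sufficiency theorem applies with nothing to verify. This covers single-dipped, single-crossing and separable preferences, as well as the rankings induced by distance from an ideal point in any metric space.

With ties, the characterisation theorem is usually quick to apply. Let $A$ be the vertex set of a finite connected graph. Call a type $t$ *single-peaked on the graph* iff each non-empty set $\{x:t(x)\ge\lambda\}$ induces a connected subgraph.

**Corollary 1.** The types that are single-peaked on a given finite connected graph form a monotonicity domain.

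*Proof.* The domain is ordinal. Suppose that $(a,I,L)$ is a loophole, take $t$ as in (i), and let $U:=\{x:t(x)\ge t(a)\}$. This set is connected, contains $\{a\}\cup I$ and is disjoint from $L$. So the type $\mathbf 1_U+\mathbf 1_{\{a\}}$ is single-peaked on the graph and violates (iii). ∎

With a continuum of locations, rules of infinite range become natural. The following condition accommodates them.

**Definition 4.** A domain $T$ has *breakable ties* iff for all $t\in T$, $a\in A$ and $\varepsilon>0$, there is a $t'\in T$ such that $|t'-t|\le\varepsilon$ everywhere and $a$ is the unique maximiser of $t'-t$.

**Proposition 2.** On an ordinal domain with breakable ties, every weakly monotone rule is implementable, whatever its range.

*Proof.* Fix $t$ and $\varepsilon>0$, write $a:=f(t)$, and choose $t'$ as in Definition 4. Weak monotonicity gives $(t'-t)(f(t'))\ge(t'-t)(a)$, so $f(t')=a$.

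Take any $w\in E(t')$ and write $b:=f(w)$. Then $t'(b)=t'(a)$ and $w(b)=w(a)$. Weak monotonicity applied to $t$ and $w$ gives $t(a)\ge t(b)$. Thus $(t'-t)(b)\ge(t'-t)(a)$, so $b=a$.

By the representation theorem, $p(a)=q(t')$ is finite and $a$ maximises $t'-p$. Hence $t(a)-p(a)\ge t(x)-p(x)-2\varepsilon$ for every $x$. Since $\varepsilon$ and $t$ are arbitrary, the payments $p\circ f$ implement $f$. ∎

**Corollary 2.** Let $T$ comprise all continuous functions on $A=[0,1]$ that increase strictly up to some peak and decrease strictly thereafter. A rule on $T$ is implementable iff it is weakly monotone.

*Proof.* The domain is ordinal. Given $t$ and $a$, let $k(x)$ be the total variation of $t$ between $a$ and $x$. The function $k$ is continuous and bounded, and it vanishes only at $a$. If $x,x'$ lie on the same side of the peak, then $|k(x)-k(x')|\le|t(x)-t(x')|$. So $t-\delta k\in T$ for every $\delta\in(0,1)$. Ties are therefore breakable, and Proposition 2 applies. ∎

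## 4 Application to auctions

In auctions, ties arise because a bidder does not care about items that she has no use for. Such ties often cannot be broken within the domain.

### 4.1 Multi-minded bidders

Let $A$ be a finite set of bundles, partially ordered by inclusion, with least element $\varnothing$. A type is *monotone* iff larger bundles are worth weakly more. It is *$k$-minded* iff
$$t(x)=\max\big(\{0\}\cup\{v_j:S_j\subseteq x\}\big)$$
for some list of at most $k$ bids $(S_j,v_j)$, with $S_j\in A\setminus\{\varnothing\}$ and $v_j>0$. This covers combinatorial auctions, multi-unit auctions, and unit-demand bidders with at most $k$ acceptable objects. The $k$-minded types form an ordinal domain, which is generally not convex.

**Proposition 3.** Any ordinal domain of monotone types that contains all 2-minded types is a monotonicity domain. In particular, weak monotonicity characterises implementability for $k$-minded bidders whenever $k\ge2$.

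*Proof.* Suppose that $(a,I,L)$ is a loophole, and pick $b\in I$. By (ii) and monotonicity, no member of $I\cup L$ contains $a$. By (i) and monotonicity, no member of $L$ contains $b$. In particular, $a$ and $b$ are non-empty. The type $r$ with bids $(a,2)$ and $(b,1)$ then has $r(a)=2$, $\max_I r=1$ and $\max_L r=0$, contradicting (iii). ∎

### 4.2 Dichotomous bidders

Let $A$ be finite, and let $\mathcal S$ be a non-empty family of non-empty proper subsets of $A$. The associated *dichotomous domain* is $\{v\mathbf 1_S:S\in\mathcal S,\ v>0\}$.

**Proposition 4.** A dichotomous domain is a monotonicity domain iff any two distinct members of $\mathcal S$ either are disjoint or have union $A$.

*Proof.* The domain is ordinal. If $(a,I,L)$ is a loophole, then (i) provides an $S\in\mathcal S$ that contains $\{a\}\cup I$ and avoids $L$, while (ii) provides an $S'\in\mathcal S$ that contains $a$ and avoids $I\cup L$. These two sets are distinct, they intersect, and their union is not $A$.

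Conversely, take two such sets, labelled so that $S\not\subseteq S'$. Choose $a\in S\cap S'$, $b\in S\setminus S'$ and $y\notin S\cup S'$. Then $(a,\{b\},\{y\})$ satisfies (i) and (ii). It satisfies (iii) because no type takes three values. ∎

Single-minded bidders violate this condition as soon as there are bundles $\varnothing\subsetneq b\subsetneq a$. So the bound $k\ge2$ in Proposition 3 is sharp.

## Appendices

### A Proof of Lemma 1 (§2.1)

Fix a type $s$, and write $v_0:=s(f(s))$.

**Claim.** For every $\lambda\in\mathbb R$ and $\eta\in(0,1)$, there is a type $u\ge s-\eta$ such that either

- (a) $u(f(u))\le\lambda$, or
- (b) $q(s)\le v_0-\lambda+\eta$.

*Proof of the claim.* Let $v_1:=\max\{v_0,\lambda\}$ and
$$\varphi(v):=\max\{v,\lambda\}-\eta\,\frac{|v-v_1|}{1+|v-v_1|}.$$
This function is continuous. It is strictly increasing on $(-\infty,\lambda]$ because $\lambda\le v_1$. It is strictly increasing on $[\lambda,\infty)$ because the subtracted term is $\eta$-Lipschitz. So $u:=\varphi\circ s$ is a type equivalent to $s$, and
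$$\max\{s,\lambda\}-\eta\ \le\ u\ \le\ \max\{s,\lambda\}.$$

Write $y:=f(u)$. If $s(y)<\lambda$, then (a) holds. Suppose instead that $s(y)\ge\lambda$.

Let $d(v):=\varphi(v)-v$. On $[\lambda,\infty)$ we have $d\le0$, with equality only at $v_1$. Also $d(v_0)=0$ if $v_0\ge\lambda$, while $d(v_0)\ge(1-\eta)(\lambda-v_0)>0$ if $v_0<\lambda$. Weak monotonicity applied to $u$ and $s$ says that $d(s(y))\ge d(v_0)$. Hence
$$0\ \ge\ d(s(y))\ \ge\ d(v_0)\ \ge\ 0 .$$
It follows that $v_0\ge\lambda$ and $s(y)=v_1=v_0$. Thus $u\in E(s)$, and so $q(s)\le u(y)-\inf_A u\le v_0-\lambda+\eta$. This is (b). □

To see that $q(s)$ is finite, note that $q(s)\ge0$, and consider the bounded type $z:=\arctan\circ\,s$. If (a) holds, then weak monotonicity gives
$$\sup_A z-\inf_A z\ \ge\ z(f(z))-z(f(u))\ \ge\ u(f(z))-u(f(u))\ \ge\ s(f(z))-\eta-\lambda .$$
This is impossible when $\lambda$ is sufficiently negative. For such $\lambda$, (b) must hold, so $q(s)<\infty$.

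Now fix $\varepsilon>0$, and apply the claim with $\lambda:=V(s)+\varepsilon/2$ and $\eta<\min\{1,\varepsilon/2\}$. Alternative (b) would read $q(s)\le q(s)-\varepsilon/2+\eta$, which is false. So (a) holds, and for every $x\in A$,
$$u(x)-u(f(u))\ \ge\ s(x)-\eta-\lambda\ \ge\ s(x)-V(s)-\varepsilon .\qquad∎$$

### B Proof that 2 implies 1 in the characterisation theorem (§2.3.2)

Let $f$ be weakly monotone but not implementable, with finite range $B$. We exhibit a loophole within $B$.

Since $B$ is finite, the infimum in the representation theorem is attained. This gives:

> $(\ast)$ For every type $r$, there is a $w\in E(r)$ such that $p(f(w))=q(r)$. The outcome $f(w)$ maximises $r-p$.

By Observation 1, there is a type $t$ such that $a:=f(t)$ and $\bar q:=q(t)$ satisfy $p(a)>\bar q$. Define
$$K:=\{y\in B:p(y)\le\bar q\},\qquad I:=\{y\in K:t(y)=t(a)\},\qquad L:=K\setminus I .$$
Then $a\notin K$, and $I$ is non-empty by $(\ast)$ applied to $t$.

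*Property (i).* Every $y\in K$ has $t(y)\le V(t)+p(y)\le V(t)+\bar q=t(a)$. The inequality $t(y)\le t(a)$ is an equality on $I$ and is strict on $L$.

*Property (ii).* Since $p(a)>\bar q$, some type $s$ has $s(a)-V(s)>\bar q$. Every $y\in K$ has $s(y)-V(s)\le p(y)\le\bar q$. So $s(a)>\max_K s$.

*Property (iii).* Suppose that a type $r$ has $r(a)>\max_I r>\max_L r$, where the maximum over an empty set is $-\infty$. Let $X$ be the set of maximisers of $r$ on $K$, so that $X\subseteq I$. After replacing $r$ by an equivalent type, we may assume that
$$r=0\ \text{ on }X,\qquad r(y)<p(y)-\bar q\ \text{ for every }y\in B\setminus X.\tag{2}$$
To see this, note that the bound $p(y)-\bar q$ is positive for $y\in B\setminus K$, while each $y\in K\setminus X$ has a finite bound and is ranked strictly below $X$. It therefore suffices to apply a strictly increasing, piecewise linear map that sends $\max_K r$ to zero, is flat enough above that point, and is steep enough below it.

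By (2), $r-p\ge-\bar q$ on $X$ and $r-p<-\bar q$ on $B\setminus X$. So by $(\ast)$, some type $w$ equivalent to $r$ has $b:=f(w)\in X\subseteq I$. But then
$$t(a)-t(b)=0<w(a)-w(b),$$
which contradicts weak monotonicity.

Finally, $L$ is non-empty, since otherwise the type $s$ from (ii) would be a type $r$ of the kind just excluded. Hence $(a,I,L)$ is a loophole. ∎

### C Proof of Proposition 1 (§2.3.2)

For each outcome $a$ and each ordered pair $\succeq',\succeq''$ of listed rankings, let
$$I^*:=\{y:a\sim'y\text{ and }a\succ''y\},\qquad L^*:=\{y:a\succ'y\text{ and }a\succ''y\}.$$
Any loophole $(a,I,L)$ in which $\succeq'$ witnesses (i) and $\succeq''$ witnesses (ii) has $I\subseteq I^*$ and $L\subseteq L^*$. Enlarging $L$ preserves (iii), so $(a,I,L^*)$ is then a loophole too. We may thus discard the cases with $L^*=\varnothing$, and otherwise search for a non-empty $I\subseteq I^*$ such that $(a,I,L^*)$ satisfies (iii).

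Start from $J:=I^*$. As long as some listed ranking places $a$ strictly above all of $J$ and places some $b\in J$ strictly above all of $L^*$, delete that $b$ from $J$.

If $I\subseteq J$ contains the deleted element $b$, then the same ranking shows that $(a,I,L^*)$ violates (iii). So every set $I$ of the kind sought remains inside $J$ throughout, and none exists if $J$ becomes empty. If the procedure stops with $J$ non-empty, then $(a,J,L^*)$ is a loophole. There are polynomially many cases, each with at most $|A|$ deletions, so the result follows from the characterisation theorem. ∎

### D Proof of the hardness theorem (§2.4)

Take a 3SAT formula with variables $x_1,\dots,x_n$, viewing each clause as a non-empty set of at most three literals. By adding variables, we may assume that $n\ge3$ and that two variables occur in no clause. We construct a domain that fails to be a monotonicity domain iff the formula is satisfiable.

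**The domain.** Let $A$ comprise the $2n$ literals and one further outcome $o$, and write $m:=|A|$. A *triple* is a three-element subset of $A$. A triple is *mixed* iff it has the form $\{o,x_i,\neg x_j\}$, and *clashing* iff in addition $i=j$.

A pair $(\Delta,C)$, with $\Delta$ a triple and $C\subseteq A\setminus\Delta$, is *admissible* iff either

- $C$ is a clause, or
- $C=\varnothing$ and $\Delta$ is unmixed or clashing.

For such a pair, let $Z:=A\setminus(\Delta\cup C)$, which is non-empty since $m\ge7$. Let $P(\Delta,C)$ be the set of types $t$ that take a constant value $\ell$ on $Z$, take a constant value $h$ on $C$, and satisfy
$$t(u)-\ell\ \ge\ 2m\,[t(v)-t(w)]\qquad\text{for all }u,v,w\in\Delta,\tag{3}$$
$$h-t(u)\ \ge\ 2m\,[t(v)-\ell]\qquad\text{for all }u,v\in\Delta .\tag{4}$$
If $C$ is empty, then $h$ and (4) are omitted. Each $P(\Delta,C)$ is a polyhedral cone closed under adding constants. It contains types with any prescribed values on $\Delta$ and with $\ell$ as low as we please.

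Let $T$ be the union of these cones over all admissible pairs. Its description can be computed in polynomial time.

**Winners.** Let $B\subseteq A$ be non-empty, and let $c:B\times B\to\mathbb R$ be antisymmetric. Call $u\in B$ a *winner at $t$* iff $t(u)-t(v)\ge c(u,v)$ for every $v\in B$. Write
$$\kappa(u,v,w):=c(u,v)+c(v,w)+c(w,u).$$
Permuting the arguments of $\kappa$ changes at most its sign. If $\kappa$ vanishes on all triples in a set $N\subseteq B$, then for any fixed $b\in N$,
$$c(u,v)=c(u,b)-c(v,b)\qquad\text{for all }u,v\in N.\tag{5}$$

**Step 1: if $T$ is not a monotonicity domain, then the formula is satisfiable.**

Let $f$ be weakly monotone and not implementable, with range $B$. For $u,v\in B$, let
$$\delta(u,v):=\inf\{t(u)-t(v):f(t)=u\}.$$
Weak monotonicity implies that $\delta$ is finite and that $\delta(u,v)+\delta(v,u)\ge0$. So $c(u,v):=\frac12[\delta(u,v)-\delta(v,u)]$ is antisymmetric and at most $\delta(u,v)$. Hence $f(t)$ is a winner at every $t\in T$. Some triple in $B$ has $\kappa\ne0$, since otherwise (5) would show that the payments $t\mapsto c(f(t),b)$ implement $f$.

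**First claim.** If $(\Delta,C)$ is admissible, $\Delta\subseteq B$ and $C\cap B=\varnothing$, then $\kappa$ vanishes on $\Delta$.

*Proof of the first claim.* If not, write $\Delta=\{u,v,w\}$ with $k:=\kappa(u,v,w)>0$. Choose values on $\Delta$ such that
$$t(u)-t(v)=c(u,v)-\tfrac k3,\quad t(v)-t(w)=c(v,w)-\tfrac k3,\quad t(w)-t(u)=c(w,u)-\tfrac k3 .$$
This is possible because the right-hand sides sum to zero. Extend $t$ to a type in $P(\Delta,C)$ with $\ell$ so low that no member of $Z\cap B$ is a winner. No member of $\Delta$ is a winner either. As $C\cap B$ is empty, there is no winner at $t$, a contradiction. □

In particular, $\kappa$ vanishes on every unmixed or clashing triple in $B$. So some mixed triple in $B$ has $\kappa\ne0$, and $o\in B$. For positive literals $x,x'\in B$ and a negative literal $y\in B$,
$$\kappa(o,x,y)-\kappa(o,x',y)=\kappa(o,x,x')+\kappa(x,y,x')=0 .$$
Likewise, $\kappa(o,x,y)$ does not depend on the negative literal $y\in B$. Thus $\kappa\ne0$ on *every* mixed triple in $B$.

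It follows that $B$ contains no clashing triple, and hence no literal together with its negation. Moreover, $B$ meets every clause $C$, since otherwise the first claim would apply to $(\Delta,C)$ for a mixed triple $\Delta\subseteq B$. Any assignment that makes the literals in $B$ true therefore satisfies the formula.

**Step 2: if the formula is satisfiable, then $T$ is not a monotonicity domain.**

Using the two spare variables, choose a satisfying assignment in which some variable is true and some variable is false. Let $B$ comprise $o$ and all true literals. Then $B$ meets every clause, contains a mixed triple, and contains no clashing triple.

Define $\gamma(u,v):=1$ if $(u,v)$ has the form ($o$, positive literal), (positive literal, negative literal) or (negative literal, $o$). Define $\gamma(u,v):=-1$ for the reversed pairs, and $\gamma(u,v):=0$ otherwise. Fix a bijection $\nu:A\to\{1,\dots,m\}$, and for $u,v\in B$ let
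$$c(u,v):=\nu(u)-\nu(v)+\tfrac14\gamma(u,v).$$
Then $\kappa$ vanishes on unmixed triples, while $\kappa(o,x,y)=\frac34$ for positive $x$ and negative $y$.

**Second claim.** There is a winner at every $t\in T$.

*Proof of the second claim.* Let $t\in P(\Delta,C)$. Write $U:=t-\nu$ and
$$N:=\{u\in B:U(u)>\textstyle\max_B U-\frac12\}.$$
Distinct $u,v\in N$ have $|U(u)-U(v)|<\frac12$ and $1\le|\nu(u)-\nu(v)|\le m-1$, so
$$\tfrac12<|t(u)-t(v)|<m.\tag{6}$$
Hence $N$ has at most one member in $C$ and at most one in $Z$. We show that $N$ contains no mixed triple.

*Case 1: $N$ has at least two members in $\Delta$.* By (3) and (6), $t(u)-\ell>m$ for every $u\in\Delta$. So $N\cap Z=\varnothing$ by (6). If $C$ were a clause, then (4) would give $h-t(u)>m$ for every $u\in\Delta$. A member of the non-empty set $C\cap B$ would then have a $U$-value exceeding that of every member of $\Delta$ by more than 1, which is impossible because $N$ meets $\Delta$. So $C=\varnothing$ and $N\subseteq\Delta$, where $\Delta$ is unmixed or clashing. Since $B$ contains no clashing triple, $N$ contains no mixed triple.

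*Case 2: $N$ has at most one member in $\Delta$.* If $|N|\ge3$, then $N$ has exactly one member in each of $C$, $\Delta$ and $Z$. Its member $u\in\Delta$ has $t(u)-\ell>\frac12$, by (6) and because (3) implies $t(u)\ge\ell$. Then (4) gives $h-t(u)>m$, contradicting (6). So $|N|\le2$.

Thus $\kappa$ vanishes on all triples in $N$. Fix $b\in N$, and let $u$ maximise $t-c(\cdot,b)$ on $N$. By (5), $t(u)-t(v)\ge c(u,v)$ for every $v\in N$, or equivalently $U(u)-U(v)\ge\frac14\gamma(u,v)$. Taking $v$ to maximise $U$ on $B$ gives $U(u)\ge\max_B U-\frac14$. Hence every $v\in B\setminus N$ also satisfies $U(u)-U(v)\ge\frac14\ge\frac14\gamma(u,v)$. So $u$ is a winner. □

Let $f$ select a winner at each type. It is weakly monotone because $c$ is antisymmetric.

Fix a mixed triple $\{o,x,y\}\subseteq B$, with $x$ positive and $y$ negative, and take any distinct $u,v$ in it. Since $n\ge2$, there is a $w\in A$ such that $\{u,v,w\}$ is an unmixed triple. Choose a type $t_{uv}\in P(\{u,v,w\},\varnothing)$ with
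$$t_{uv}(u)-t_{uv}(v)=c(u,v)+\tfrac18$$
and with all other values so low that no outcome outside $\{u,v\}$ is a winner. The outcome $v$ is not a winner either, so $f(t_{uv})=u$. The cycle sum of the three types $t_{oy},t_{yx},t_{xo}$ is then
$$\kappa(o,y,x)+\tfrac38=-\tfrac38<0 .$$
Hence $f$ is not implementable. ∎

### E Bounded valuations

Let $A$ be finite and $T$ ordinal. Call $\max t-\min t$ the *spread* of a type $t$, and for $H>0$ let $T^H$ comprise the types in $T$ with spread less than $H$. The sufficiency and characterisation theorems hold with $T^H$ in place of $T$. To verify this, we need only revisit the three places at which their proofs construct new types.

In appendix A, the finiteness of $q$ is now immediate. The spread of $u$ exceeds that of $s$ by at most $\eta$, so $u\in T^H$ for small $\eta$.

In Lemma 2, multiply the price of $a$ and the types $t,w,u$ by a common small positive number.

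In appendix B, the bounds in (2) satisfy $p(y)-\bar q\ge t(y)-t(a)>-H$. Choose $H'<H$ greater than the spread of $t$. We may then achieve (2) by moving all values of $r$ below $\max_K r$ close to $-H'$, and all higher values close to zero, preserving their order. The resulting type has spread less than $H$.

## References

Archer, A., and Kleinberg, R. (2014). Truthful germs are contagious: A local-to-global characterization of truthfulness. *Games and Economic Behavior*, 86, 340–366.

Ashlagi, I., Braverman, M., Hassidim, A., and Monderer, D. (2010). Monotonicity and implementability. *Econometrica*, 78, 1749–1772.

Babaioff, M., Lavi, R., and Pavlov, E. (2005). Mechanism design for single-value domains. *Proceedings of AAAI*.

Berger, A., Müller, R., and Naeemi, S. H. (2017). Characterizing implementable allocation rules in multi-dimensional environments. *Social Choice and Welfare*, 48, 367–383.

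Bikhchandani, S., Chatterji, S., Lavi, R., Mu'alem, A., Nisan, N., and Sen, A. (2006). Weak monotonicity characterizes deterministic dominant-strategy implementation. *Econometrica*, 74, 1109–1132.

Carbajal, J. C., and Müller, R. (2015). Implementability under monotonic transformations in differences. *Journal of Economic Theory*, 160, 114–131.

Kartik, N., and Kleiner, A. (2024). Convex choice. arXiv:2406.19063.

Kumar, U., and Roy, S. (2021). Local incentive compatibility in ordinal type-spaces. MPRA Paper 110994.

Kushnir, A. I., and Lokutsievskiy, L. V. (2021). When is a monotone function cyclically monotone? *Theoretical Economics*, 16, 853–879.

Lavi, R., Mu'alem, A., and Nisan, N. (2003). Towards a characterization of truthful combinatorial auctions. *Proceedings of the IEEE Symposium on Foundations of Computer Science*.

Mishra, D., Pramanik, A., and Roy, S. (2014). Multidimensional mechanism design in single peaked type spaces. *Journal of Economic Theory*, 153, 103–116.

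Mishra, D., and Roy, S. (2013). Implementation in multidimensional dichotomous domains. *Theoretical Economics*, 8, 431–466.

Mu'alem, A., and Schapira, M. (2008). Mechanism design over discrete domains. *Proceedings of the ACM Conference on Electronic Commerce*.

Roberts, K. (1979). The characterization of implementable choice rules. In J.-J. Laffont (ed.), *Aggregation and Revelation of Preferences*. North-Holland.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics*, 16, 191–200.

Saks, M., and Yu, L. (2005). Weak monotonicity suffices for truthfulness on convex domains. *Proceedings of the ACM Conference on Electronic Commerce*.
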